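\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\U{\mathbb{U}}
\def\PP{\mathbb{P}}
\def\ovQ{\overline{\Q}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Roots of unity in orbits: an elementary proof]{Roots of unity in orbits of rational functions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R18, 37P05}

\begin{abstract}
We give a short, self-contained proof of Ostafe's finiteness theorem for the points of the cyclotomic closure of a number field whose orbit under a rational function meets the roots of unity. It uses a mean square identity at one prime, Dirichlet's box principle and the binomial theorem. It needs none of Loxton's theorem, the torsion points theorem, cyclotomic Hilbert irreducibility or the Fuchs--Zannier bound.
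\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{Motivation}
Let $\K$ be a number field, let $h\in\K(X)$, and write $h^{(r)}$ for the $r$-fold composite of $h$ with itself. The \emph{orbit} of an algebraic number $\alpha$ is the sequence
$$
\alpha_0=\alpha,\qquad \alpha_{r+1}=h(\alpha_r),\quad r\ge 0,
$$
which stops if it arrives at a pole of $h$.

Ostafe~\cite[Theorem~1.2]{Ost} proved that, under natural conditions on $h$, only finitely many points of the cyclotomic closure of $\K$ have a root of unity in their orbit. Her proof adapts the method of Dvornicich and Zannier~\cite[Theorem~2]{DZ} for preperiodic points, and it rests on four theorems:
\begin{itemize}
\item Loxton's theorem~\cite{Loxt}, extended in~\cite[Theorem~L]{DZ};
\item the torsion points theorem for subvarieties of tori;
\item the cyclotomic Hilbert irreducibility theorem~\cite[Corollary~1]{DZ};
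\item the bound of Fuchs and Zannier~\cite{FZ} for the number of terms of a composite rational function.
\end{itemize}
Chen's generalisation~\cite{Chen} uses the same tools, with~\cite[Theorem~1]{DZ} in place of the third. The part of the theorem that concerns a single backward orbit has since been carried much further, see~\cite{FOZ,FP,JXZ}. Ji, Xie and Zhang~\cite{JXZ} treat endomorphisms of affine varieties, still by means of the first two theorems. Ferraguti and Pagano~\cite{FP} treat abelian points, by means of Yuan's equidistribution theorem and the classification of periodic curves.

Here we prove Ostafe's theorem without any of these results. We keep the overall plan of~\cite{DZ,Ost}, which is to pass from orbits of numbers to orbits of Laurent polynomials. The saving comes from two observations. First, the passage can be made for one orbit at a time, using just one large prime power in its conductor. Second, it controls the size of the coefficients of the Laurent polynomials, so that a comparison of two leading coefficients replaces the counting of terms.

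\subsection{Notation, conventions and definitions}
All algebraic numbers lie in $\C$, and conjugates are taken over $\Q$. We write:
\begin{itemize}
\item[] $\U$ for the group of roots of unity, and $\zeta_n=\exp(2\pi\sqrt{-1}/n)$;
\item[] $\K^c$ for the field $\K(\U)$;
\item[] $C(\alpha)$, $\|\alpha\|$ and $\nu(\alpha)$ for the maximum, the quadratic mean and the geometric mean of the moduli of the conjugates of $\alpha$;
\item[] $T_d$ for the Chebyshev polynomial, so $T_d(z+z^{-1})=z^d+z^{-d}$.
\end{itemize}
The means can be taken over the embeddings of any number field containing $\alpha$. Hence $\|\cdot\|$ satisfies the triangle inequality, $\nu$ is multiplicative, and
$$
\nu(\alpha)\le\|\alpha\|\le C(\alpha),\qquad \|\alpha\beta\|\le C(\alpha)\|\beta\|.
$$
A non-zero algebraic integer has $\nu(\alpha)\ge1$.

\begin{definition}
\label{def}
A rational function of degree $d$ is \emph{special} if some element of $\mathrm{PGL}_2(\ovQ)$ conjugates it to $\pm X^d$ or $\pm T_d$. A set $\cA\subseteq\ovQ$ is \emph{bounded} if $C(\alpha)$ is bounded on $\cA$ and $D\cA$ consists of algebraic integers for some integer $D\ge1$.
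\end{definition}

The definition of special functions in~\cite{Ost} is written with $\mathrm{PGL}_2(\K)$, but $\K$ is enlarged during the proof, and the result is quoted in~\cite{FOZ} with conjugation over $\ovQ$. Without an enlargement the statement is false, see Section~\ref{sec:comm}.

For $\cA\subseteq\K^c$ and $M\ge1$ we put
\begin{align*}
\cS_h&=\{\alpha\in\K^c\mid \alpha_k\in\U\text{ for some }k\ge1\},\\
\cA(M)&=\{\alpha\in\K^c\mid \alpha_0,\ldots,\alpha_M\text{ are defined and lie in }\cA\}.
\end{align*}

\subsection{Main result}

\begin{theorem}[Ostafe]
\label{thm:main}
Let $h=f/g$, where $f,g\in\K[X]$ have degrees $d$ and $e$ with $d-e>1$. Suppose that none of the polynomials
$$
f(X)-Y^mg(X),\qquad m=1,\ldots,d,
$$
has a root $X\in\K^c(Y)$. If $h$ is not special, then $\cS_h$ is finite.
\end{theorem}

Cancelling a common factor of $f$ and $g$ preserves the hypotheses, so we take $f$ and $g$ coprime from now on.

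Beyond the basic properties of number fields, we use only that $\Q(\zeta_n)$ has degree $\varphi(n)$ and ring of integers $\Z[\zeta_n]$, and Dirichlet's box principle in the following form: given an integer $Q\ge1$ and at most $s$ real numbers $\theta_j$, there is an integer $u$ with $1\le u\le Q^s$ such that every $u\theta_j$ is within $1/Q$ of an integer.

\section{Preliminaries}

In this section we assume only that $h=f/g\in\K(X)$ has $d-e>1$.

\subsection{The size of points whose orbit meets $\U$}
We begin with the usual escape argument, as in~\cite[Section~2.3]{Ost}.

\begin{lemma}
\label{lem:size}
The set $\cS_h\cup\U$ is bounded.
\end{lemma}

\begin{proof}
Let $v$ be a place of $\K$, extended in any way to $\ovQ$. As $d-e>1$, there is $L_v\ge1$, independent of the extension, such that $|x|_v>L_v$ implies $g(x)\ne0$ and $|h(x)|_v>|x|_v$. For all but finitely many $v$ the non-zero coefficients of $f$ and $g$ are $v$-adic units. Then $|h(x)|_v=|x|_v^{d-e}$ for $|x|_v>1$, and we take $L_v=1$.

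An orbit with $|\alpha|_v>L_v$ never meets $\U$, so $|\alpha|_v\le L_v$ on $\cS_h\cup\U$. The archimedean places now bound $C(\alpha)$, and the others give a common denominator.
\end{proof}

\subsection{Short representations at one prime}
The identity~\eqref{eq:cassels} below is due to Cassels~\cite{Cas}, and it also underlies Loxton's theorem. We need no induction over the primes, because we leave the coefficients $a_j$ undecomposed.

\begin{lemma}
\label{lem:short}
Let $q>1$ be a power of a prime $p$, and let $p\nmid n$. Every $x\in\Z[\zeta_{nq}]$ has a representation
$$
x=\sum_{j=0}^{q-1}a_j\zeta_q^j,\qquad a_j\in\Z[\zeta_n],\qquad \sum_{j=0}^{q-1}\|a_j\|^2\le2\|x\|^2.
$$
\end{lemma}

\begin{proof}
Start from any representation with $a_j\in\Z[\zeta_n]$, and split the indices into residue classes $J$ modulo $q/p$, each of size $p$. The mean of the conjugates of $\zeta_q^{i-j}$ is $1$ if $i=j$, is $-1/(p-1)$ if $i\ne j$ lie in the same class, and is $0$ otherwise. So the mean of $|\sigma(x)|^2$ over the automorphisms $\sigma$ of $\Q(\zeta_{nq})$ fixing $\zeta_n$ is
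$$
\sum_J\Bigl(\sum_{j\in J}|a_j|^2-\frac1{p-1}\sum_{\substack{i,j\in J\\ i\ne j}}a_i\overline{a_j}\Bigr)
=\frac1{2(p-1)}\sum_J\sum_{i,j\in J}|a_i-a_j|^2.
$$
Averaging also over the conjugates of $\zeta_n$ gives
\begin{equation}
\label{eq:cassels}
\sum_J\sum_{i,j\in J}\|a_i-a_j\|^2=2(p-1)\|x\|^2.
\end{equation}
In each class $J$ choose $i\in J$ minimising $\sum_{j\in J}\|a_j-a_i\|^2$, and subtract $a_i$ from every $a_j$ with $j\in J$. This does not change $x$, since $\sum_{j\in J}\zeta_q^j=0$. A minimum is at most the average, so the new value of $\sum_j\|a_j\|^2$ is at most $1/p$ times~\eqref{eq:cassels}.
\end{proof}

\subsection{Lifting orbits to Laurent polynomials}
The next lemma is the main step. Shrinking exponents by the box principle or by lattice reduction is a known device: see~\cite{BLR} in additive number theory, and~\cite{DH} and~\cite[Section~3.4]{MT} for torsion points.

\begin{lemma}
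\label{lem:lift}
For every bounded set $\cA\subseteq\K^c$ there is $B\ge1$ with the following property. Let $M\ge1$. For all but finitely many $\alpha\in\cA(M)$ there are non-constant $P_0,\ldots,P_M\in\K^c[t,t^{-1}]$ such that
\begin{itemize}
\item[(i)] $P_{r+1}=h(P_r)$ for $0\le r<M$;
\item[(ii)] $B^{-1}\le\nu(c)\le B$ for every non-zero coefficient $c$ of every $P_r$;
\item[(iii)] if $\alpha_M\in\U$, then $P_M=\xi t^m$ for some $\xi\in\U$ and $m\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a basis $w_1=1,w_2,\ldots,w_\ell$ of $\K^c$ over $\Q^c$ made of integers of $\K$, with dual basis $w_i^*$ for the trace form. The $i$th coordinate of $\beta\in\cA$ is a sum of $\ell$ conjugates of $\beta w_i^*$, so these coordinates form a bounded set. Hence there are positive integers $D$ and $R$, independent of $M$, such that for $\alpha\in\cA(M)$ and $0\le r\le M$ we have
$$
\alpha_r=\frac1D\sum_{i=1}^{\ell}w_ix_{r,i},\qquad x_{r,i}\in\Z[\U],\qquad 2C(x_{r,i})^2\le R.
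$$
We set
$$
B=\max\Bigl\{D,\ R\sum_{i=1}^{\ell}C(w_i)\Bigr\},\qquad Q=5d\,[\K:\Q],\qquad s=(M+1)\ell R.
$$

\smallskip\noindent\emph{Choice of the prime.}
Let $N$ be the least positive integer such that all the $x_{r,i}$ lie in $\Z[\zeta_N]$. A bounded subset of a number field is finite, so each $N$ arises from only finitely many $\alpha$. After discarding finitely many $\alpha$, we may therefore write $N=nq$, where $q>Q^s$ is a prime power coprime to $n$. By Lemma~\ref{lem:short},
\begin{equation}
\label{eq:rep}
x_{r,i}=\sum_j a_{r,i,j}\,\zeta_q^j,\qquad a_{r,i,j}\in\Z[\zeta_n],\qquad \sum_j\|a_{r,i,j}\|^2\le R.
\end{equation}
Non-zero algebraic integers have $\|a\|\ge1$. Thus each of these sums has at most $R$ non-zero terms, and $\sum_j\|a_{r,i,j}\|\le R$.

If $\alpha_M\in\U$, then $x_{M,1}=D\alpha_M$ and the other $x_{M,i}$ vanish. As a root of unity in $\Q(\zeta_N)$, the number $\alpha_M$ has the form $\pm\zeta_n^k\zeta_q^j$. In this case we use the resulting one-term representation of $x_{M,1}$ in~\eqref{eq:rep}.

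\smallskip\noindent\emph{Construction.}
At most $s$ exponents $j$ occur in~\eqref{eq:rep} altogether. Dirichlet's principle, applied to the numbers $j/q$, gives integers $u,m_j,k_j$ with
$$
1\le u\le Q^s<q,\qquad uj=qm_j+k_j,\qquad |k_j|\le q/Q.
$$
Put $\eta=\zeta_{uq}$, so that $\zeta_q^j=\zeta_u^{m_j}\eta^{k_j}$, and define
$$
P_{r,i}(t)=\sum_j a_{r,i,j}\,\zeta_u^{m_j}t^{k_j},\qquad P_r(t)=\frac1D\sum_{i=1}^{\ell}w_iP_{r,i}(t).
$$
Then $P_{r,i}(\eta)=x_{r,i}$ and $P_r(\eta)=\alpha_r$. The coefficients of $P_{r,i}$ lie in $\Z[\zeta_{N'}]$, where $N'=\lcm(n,u)<N$.

\smallskip\noindent\emph{Verification.}
Property~(iii) holds by construction. If $c$ is a coefficient of $P_r$, then $Dc$ is an algebraic integer and $\|c\|\le R\sum_iC(w_i)$. This gives~(ii).

For~(i), let $F=\K(\zeta_{N'})$. As $q$ is coprime to $n$, we have $\lcm(N',uq)=N'q$. So $F(\eta)$ contains $\zeta_{N'q}$, and
$$
[F(\eta):F]\ge\frac{\varphi(N'q)}{[\K:\Q]\,\varphi(N')}\ge\frac{q}{2[\K:\Q]}>\frac{2dq}{Q}.
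$$
The Laurent polynomial $f(P_r)-P_{r+1}\,g(P_r)$ has coefficients in $F$, has all its exponents in $[-dq/Q,dq/Q]$, and vanishes at $\eta$. It is therefore zero. Also $g(P_r)\ne0$, because $g(\alpha_r)\ne0$. This proves~(i).

Finally, suppose that some $P_r$ is constant. Then all of them are, by~(i). So are all the $P_{r,i}$, since the $w_i$ are independent over $\Q^c$. But then every $x_{r,i}$ lies in $\Z[\zeta_{N'}]$, contrary to the minimality of $N$.
\end{proof}

\subsection{Growth of coefficients under iteration}
We call a polynomial of degree $d$ \emph{normalised} if it is monic and has no term in $X^{d-1}$. For $d\ge2$, the iterates of such a polynomial are also normalised.

\begin{lemma}
\label{lem:growth}
Let $h$ be a normalised polynomial of degree $d\ge2$, and let $P_0,\ldots,P_M$ be non-constant Laurent polynomials satisfying~{\rm(i)} and~{\rm(ii)} of Lemma~\ref{lem:lift}. If $d^{M-2}>B^4$, then $h$ is special.
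\end{lemma}

\begin{proof}
Let $m\ge1$ be the largest modulus of an exponent in $P_0$, and let $a$ and $b$ be the coefficients of $t^m$ and $t^{-m}$. Replacing $t$ by $t^{-1}$ if necessary, we assume $a\ne0$. We claim that
\begin{equation}
\label{eq:binom}
P_r=(at^m)^{d^r}+(bt^{-m})^{d^r},\qquad r=0,1,2.
\end{equation}
Put $n=md^r$. As $h$ is monic, the two sides can differ only in exponents strictly between $-n$ and $n$. If they do differ, then
$$
P_r=\lambda t^n+\mu t^{n-k}+\text{lower terms},\qquad \lambda\mu\ne0,\quad 0<k<2n.
$$
The polynomial $h^{(M-r)}$ is normalised of degree $\Delta=d^{M-r}$, so $P_M$ agrees with $P_r^\Delta$ in all exponents above $n\Delta-2n$. Hence
$$
P_M=\lambda't^{n\Delta}+\mu't^{n\Delta-k}+\text{lower terms},\qquad \lambda'=\lambda^\Delta,\quad \mu'=\Delta\lambda^{\Delta-1}\mu.
$$
Now~(ii) gives
$$
d^{M-2}\le\Delta=\nu(\Delta)=\frac{\nu(\mu')\,\nu(\lambda)}{\nu(\lambda')\,\nu(\mu)}\le B^4.
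$$
This contradiction proves~\eqref{eq:binom}.

If $b=0$, then~\eqref{eq:binom} shows that $h=X^d$. Otherwise choose $c$ with $c^2=ab$ and put $z=at^m/c$. Then~\eqref{eq:binom} reads $P_r=c^{d^r}(z^{d^r}+z^{-d^r})$, and the relations $P_1=h(P_0)$ and $P_2=h(P_1)$ become
$$
h(X)=c^d\,T_d(X/c)\qquad\text{and}\qquad h(X)=c^{d^2}T_d(X/c^d).
$$
Since $T_d=X^d-dX^{d-2}+\cdots$, the coefficients of $X^{d-2}$ give $c^2=c^{2d}$. Thus $c^{-1}h(cX)=c^{d-1}T_d(X)=\pm T_d(X)$.
\end{proof}

The count of poles in the next proof is the one in~\cite[Corollary~1.4]{Chen}.

\begin{corollary}
\label{cor:long}
If $h$ is not special and $\cA\subseteq\K^c$ is bounded, then $\cA(M)$ is finite for some $M$.
\end{corollary}

\begin{proof}
Suppose first that $h$ has a finite pole $a$, and choose $b\in\PP^1(\C)$ with $h(b)=a$. As $h(a)=h(\infty)=\infty$, the points $\infty,a,b$ are distinct poles of $h^{(2)}$. A non-constant rational function $P_0$ maps $\PP^1(\C)$ onto itself, so $h^{(2)}(P_0)$ has at least three poles and is not a Laurent polynomial. By Lemma~\ref{lem:lift}, the set $\cA(2)$ is finite.

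Now let $h$ be a polynomial, and choose a linear $\cL\in\ovQ[X]$ such that $\cL\circ h\circ\cL^{-1}$ is normalised. We replace $h$ by this conjugate, $\cA$ by the bounded set $\cL(\cA)$, and $\K$ by a finite extension containing the coefficients of $\cL$. Take $B$ from Lemma~\ref{lem:lift}, and then $M$ with $d^{M-2}>B^4$. If $\cA(M)$ were infinite, Lemmas~\ref{lem:lift} and~\ref{lem:growth} would make $h$ special.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:size}, the set $\cA=\cS_h\cup\U$ is bounded. We first show that
$$
\cE=\{\alpha\in\K^c\mid h(\alpha)\in\U\}\subseteq\cA(1)
$$
is finite. If it is not, Lemma~\ref{lem:lift} with $M=1$ gives a non-constant $P_0\in\K^c[t,t^{-1}]$ with
\begin{equation}
\label{eq:mono}
h(P_0(t))=\xi t^m,\qquad \xi\in\U,\quad m\ne0.
\end{equation}
The right-hand side has just one zero and one pole in $\PP^1(\C)$. Since $P_0$ is surjective, the same is true of $h$, whose pole is $\infty$. Thus $h=c(X-b)^d$, and the two top coefficients show that $b,c\in\K$. Choose $\omega\in\U$ with $\omega^d=\xi$ and put $\gamma=(P_0(1)-b)/\omega\in\K^c$. At $t=1$, equation~\eqref{eq:mono} gives $c\gamma^d=1$. So $X=b+\gamma Y$ is a root of $f(X)-Y^dg(X)$, against the hypothesis. Hence $\cE$ is finite.

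By Corollary~\ref{cor:long} we can fix $M$ such that $\cA(M)$ is finite. Let $\alpha\in\cS_h$, say $\alpha_k\in\U$ with $k\ge1$. Then $\alpha_0,\ldots,\alpha_k\in\cA$ and $\alpha_{k-1}\in\cE$. Separating the cases $k\ge M$ and $k<M$, we obtain
\begin{equation}
\label{eq:final}
\cS_h\subseteq\cA(M)\cup\bigcup_{1\le k<M}\bigl(h^{(k-1)}\bigr)^{-1}(\cE).
\end{equation}
The right-hand side is finite, and the theorem follows. \qed

\section{Comments}
\label{sec:comm}

The conjugation in Definition~\ref{def} cannot be required to be defined over $\K$. Take $\K=\Q$ and $h=X^3+3X$. Since $h$ has three distinct zeros, $h(X)=Y^m$ has no solution in $\C(Y)$ for any $m\ge1$. We have $h(z-z^{-1})=z^3-z^{-3}$ and $\zeta_{12}-\zeta_{12}^{-1}=\zeta_4$. So $\cS_h$ contains the infinitely many numbers $\zeta_n-\zeta_n^{-1}$ with $n=12\cdot3^k$, $k\ge1$. However, the critical points $\pm\zeta_4$ of $h$ are not rational, while those of $\pm X^3$ and $\pm T_3$ are. Thus $h$ is not conjugate to any of these maps over $\Q$.

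Corollary~\ref{cor:long} gives two other known results with no further work. The preperiodic points in $\K^c$ of a polynomial of degree at least $2$ form a set $\cA$ with $\cA(M)=\cA$ for all $M$, and this set is bounded by the proof of Lemma~\ref{lem:size}. It is therefore finite unless the polynomial is special, which is the finiteness statement of~\cite[Theorem~2]{DZ}. Also, Lemma~\ref{lem:size} and~\eqref{eq:final} remain valid if $\U$ is replaced, as the target set, by the algebraic integers $\beta\in\K^c$ with $C(\beta)\le A$; one takes $L_v\ge A$ at the archimedean places. This gives~\cite[Theorem~1.5]{Chen}, in which the finiteness of the corresponding set $\cE$ is a hypothesis.

\end{document}
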